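\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\hilb{{\rm Hilb}}
\def\Rep{{\rm Rep}}
\def\Ad{{\rm Ad}}
\def\Ind{{\rm Ind}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\CA{\mathcal{A}}
\def\CG{\mathcal{G}}
\def\CH{\mathcal{H}}
\def\CK{\mathcal{K}}
\def\CL{\mathcal{L}}
\def\CZ{\mathcal{Z}}
\def\bbC{\mathbb{C}}
\def\bbK{\mathbb{K}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}

\title{Anyons of Lie Group Symmetries beyond Amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

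\begin{document}
\maketitle

\begin{abstract}
We compute the unitary Drinfeld center of the symmetry category $\hilb^\omega(G)$ for every second countable locally compact group $G$ and every measurable 't Hooft anomaly $\omega$. For products of a compact connected Lie group with copies of $\bbR$ and $GL(1,\bbC)$, Jia, Luo, Tian, Wang and Zhang labeled its simple objects by a conjugacy class and a projective representation of the centralizer. We prove that these labels are complete for all real linear algebraic groups and all anomalies, and that every object then decomposes uniquely into simple ones. For general $G$, the labels are complete for all anomalies if and only if the conjugacy classes are locally closed. For every Lie group with amenable component group, and so for every connected Lie group, they are complete up to weak equivalence. Finally we exhibit a solvable group with anyons that have no such label, together with an anomaly that removes them.
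\end{abstract}

\tableofcontents

\section{Introduction}

The SymTFT of a 2D theory with a finite symmetry group is described by the Drinfeld center $\CZ({\rm Vec}_G^\omega)$, whose anyons are pairs of a conjugacy class and a projective representation of its centralizer~\cite{DPR,Willerton}. For continuous symmetries the bulk is expected to be a non-compact BF theory~\cite{BS,AB,BDM}. The groups of interest include the Lorentz, Poincar\'e and conformal groups, which are neither compact nor, in general, amenable.

On the categorical side, Jia, Luo, Tian, Wang and Zhang~\cite{source} took the symmetry category to be the twisted category of Hilbert spaces over $G$ constructed in~\cite{MS}. Their main result, Proposition~4.5 of~\cite{source}, labels the simple objects of its center by
\be\label{eq:label} ([g],R)\ , \ee
where $[g]$ is a conjugacy class and $R$ is an irreducible projective representation of $C_G(g)$. It has two limitations. The group must be a product of a compact connected Lie group with copies of $\bbR$ and $GL(1,\bbC)$, a restriction that comes from assuming amenability of $G$ and injectivity of the transgression. Moreover, the identification of the center with representations of a Fell bundle is motivated there by the cobordism hypothesis, and is not proved.

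In this work, we prove that identification and determine how far the labels~\eqref{eq:label} reach. Neither assumption is needed. Our results are the following.
\begin{itemize}
\item For every second countable locally compact $G$ and every anomaly, the center is the category of twisted conjugation-equivariant Hilbert spaces over $G$, with explicit tensor product and braiding (Theorem~\ref{thm:center}). For Lie groups it is the representation category of the Fell bundle (Proposition~\ref{prop:fell}).
\item The labels are complete for every anomaly if and only if all conjugacy classes of $G$ are locally closed (Theorem~\ref{thm:sharp}).
\item For every real linear algebraic group, every finite cover of one, and every anomaly, the labels are complete and the center is of type~I. Each object is then a direct integral of the anyons~\eqref{eq:label} in a unique way (Theorem~\ref{thm:algebraic}).
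\item For every Lie group with amenable component group and every anomaly, each simple object is weakly equivalent to one of the anyons~\eqref{eq:label} (Theorem~\ref{thm:EH}). This covers all connected Lie groups.
\end{itemize}
The last two are the main theorems. The last one is sharp in two respects: weak equivalence cannot be improved to isomorphism, and the condition on the component group cannot be dropped.

Several special cases were known. Without anomaly, the center was identified with representations of the quantum double by De Ro~\cite{DeRo}, for all locally compact quantum groups. Koornwinder and Muller~\cite{KM}, following Glimm, classified the irreducible representations of the untwisted double under the assumption that the conjugacy classes are countably separated. The work following~\cite{source} includes braiding formulas and modular kernels for compact groups with anomaly~\cite{JMT,JT,Copetti}. We know of no earlier treatment of anomalous non-amenable groups. Our tools are classical: Mackey's analysis of group extensions~\cite{Mackey}, as used by Dixmier to show that real algebraic groups are of type~I~\cite{Dix57} (see also~\cite{BE}), and the Effros--Hahn theorem of Sauvageot, Gootman and Rosenberg~\cite{Sauvageot,GR}. We borrow the device of passing to the commutator subgroup from the representation theory of connected Lie groups~\cite{Pukanszky,Green}.

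\paragraph{Structure of this paper:}
In Section~\ref{sec:center}, we compute the Drinfeld center and realize it as the representation category of a $C^*$-algebra. In Section~\ref{sec:simple}, we construct the anyons~\eqref{eq:label} and prove the three completeness theorems. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:outlook} lists open questions. Appendix~\ref{app:quoted} states the results that we quote, numbered (A1)--(A5). Appendix~\ref{app:typeI} proves the two facts on Lie groups behind Theorem~\ref{thm:algebraic}.

\section{Anomalous Symmetry Category and Its Center}\label{sec:center}

Groups and spaces are second countable, locally compact and Hausdorff. Hilbert spaces are separable, and representations of $C^*$-algebras are non-degenerate. We write ${}^xg=xgx^{-1}$.

\subsection{Construction of Symmetry Category}

An \emph{anomaly} is a normalized Borel 3-cocycle $\omega:G^3\to U(1)$. The category $\hilb^\omega(G)$ has the following data.
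\begin{itemize}
\item An object is a Hilbert space $\CH$ with a projection-valued measure $P$ on $G$, that is, a representation of $C_0(G)$. For a bounded Borel function $f$ we write $f(g)$ for the operator $\int f\,dP$. The object is \emph{carried by} a Borel set $E$ if $P(E)=1$.
\item Morphisms are bounded intertwiners.
\item The tensor product is $\CH_1\otimes\CH_2$, on which $f$ acts as $f(g_1g_2)$.
\item The associator $a:(\CH_1\otimes\CH_2)\otimes\CH_3\to\CH_1\otimes(\CH_2\otimes\CH_3)$ is $\omega(g_1,g_2,g_3)$.
\end{itemize}
Every probability measure $\mu$ gives an object $L^2(\mu)$, and Dirac measures give the simple objects $\delta_x$. The relation with multiplicative gerbes is recalled in Section~\ref{sec:fell}.

The anomaly enters the center through the phase
\be\label{eq:theta}
\theta_g(x,y)=\frac{\omega(x,{}^yg,y)}{\omega(x,y,g)\,\omega({}^{xy}g,x,y)}\ .
\ee
As for finite groups~\cite{DPR,Willerton}, the cocycle identity for $\omega$ gives
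\be\label{eq:cocycle}
\theta_{{}^zg}(x,y)\,\theta_g(xy,z)=\theta_g(x,yz)\,\theta_g(y,z)\ .
\ee

\subsection{Calculating the Drinfeld Center}

An object of the unitary Drinfeld center $\CZ=\CZ(\hilb^\omega(G))$ is an object $\CH$ with unitary morphisms $c_\CK:\CK\otimes\CH\to\CH\otimes\CK$, natural in $\CK$, such that
\be\label{eq:hexagon}
c_{\CK\otimes\CL}=a_{\CH,\CK,\CL}\,(c_\CK\otimes1)\,a_{\CK,\CH,\CL}^{-1}\,(1\otimes c_\CL)\,a_{\CK,\CL,\CH}\ .
\ee
A nonzero object is \emph{simple} if its endomorphisms are scalars. We do not assume any measurability of $x\mapsto c_{\delta_x}$.

A \emph{$\theta$-system} is an object $(\CH,P)$ with a Borel map $x\mapsto U_x$ from $G$ to the unitary group of $\CH$ such that, for all $x,y\in G$ and all bounded Borel $f$,
\be\label{eq:system}
f(g)\,U_x=U_x\,f({}^xg)\ ,\qquad U_xU_y=U_{xy}\,\theta_g(x,y)\ .
\ee
Morphisms of $\theta$-systems intertwine $P$ and all $U_x$.

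\begin{theorem}\label{thm:center}
For every $G$ and $\omega$, the formula
\be\label{eq:half}
c_\CK={\rm flip}\circ\int_G dP_\CK(x)\otimes U_x
\ee
identifies the category of $\theta$-systems with $\CZ(\hilb^\omega(G))$. The tensor product of $(\CH,P,U)$ and $(\CH',P',U')$ has the operators
\be\label{eq:tensor}
(U_x\otimes U'_x)\,\frac{\omega({}^xg,x,g')}{\omega(x,g,g')\,\omega({}^xg,{}^xg',x)}\ ,
\ee
and the braiding $\CH\otimes\CH'\to\CH'\otimes\CH$ is ${\rm flip}\circ\int dP(x)\otimes U'_x$.
\end{theorem}

\begin{proof}
Let $c$ be a half-braiding on $\CH$ and $\mu$ a probability measure. After flipping the factors, $c_{L^2(\mu)}$ commutes with $\End(L^2(\mu))=L^\infty(\mu)$. It is therefore multiplication by a Borel function $u^\mu$ from $G$ to the unitary group of $\CH$. An object $\CK$ with $P_\CK\ll\mu$ is a direct sum of subobjects of $L^2(\mu)$, so by naturality $c_\CK$ is given by~\eqref{eq:half} with $u^\mu$ in place of $U$. In particular, $u^\nu=u^\mu$ holds $\nu$-almost everywhere if $\nu\ll\mu$.

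Test against a countable dense set of $f\in C_0(G)$. We see that $c_{L^2(\mu)}$ is a morphism if and only if $u^\mu(x)f(xg)=f(gx)u^\mu(x)$ for $\mu$-almost every $x$. This is the first relation in~\eqref{eq:system}. The object $L^2(\mu)\otimes L^2(\nu)$ has the measure class of $\mu*\nu$, so~\eqref{eq:hexagon} reads
\be
u^{\mu*\nu}(xy)=\omega(g,x,y)\,u^\mu(x)\,\omega(x,g,y)^{-1}\,u^\nu(y)\,\omega(x,y,g)\ .
\ee
Moving the phases to the right gives
\be\label{eq:ae}
u^\mu(x)\,u^\nu(y)=u^{\mu*\nu}(xy)\,\theta_g(x,y)\qquad\text{for $(\mu\times\nu)$-almost all }(x,y)\ .
\ee
Put $U_x=u^{\delta_x}(x)$. Taking Dirac measures shows that $U$ satisfies~\eqref{eq:system} everywhere.

Naturality alone does not relate $u^\mu$ and $u^\nu$ for mutually singular measures, so we still have to show that $U$ is Borel and determines $c$. Let $m$ be a probability measure equivalent to Haar measure. The weak integral
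\be
F(x)=\int_G u^m(xy)\,\theta_g(x,y)\,u^m(y)^*\,dm(y)
\ee
is a Borel function of $x$. For every $\mu$ we have $\mu*m\ll m$. Hence~\eqref{eq:ae} with $\nu=m$ and Fubini's theorem give $u^\mu=F$ $\mu$-almost everywhere. For $\mu=\delta_x$ this says $U_x=F(x)$. Thus $U$ is Borel and~\eqref{eq:half} holds for all $\CK$.

Conversely, the same computation shows that a $\theta$-system defines a half-braiding by~\eqref{eq:half}. A morphism commutes with all $c_\CK$ exactly when it commutes with all $U_x$. The half-braiding of $\CH\otimes\CH'$ is $a^{-1}(1\otimes c')\,a\,(c\otimes1)\,a^{-1}$, and evaluating it on $\delta_x$ gives~\eqref{eq:tensor}. The braiding is $c'_\CH$ by definition.
\end{proof}

\subsection{Fell Bundle}\label{sec:fell}

Next we turn $\theta$-systems into representations of a crossed product. The definition~\eqref{eq:system} makes sense on any $G$-space $S$, with action still written $g\mapsto{}^xg$, and for any normalized Borel phase $\theta$ satisfying~\eqref{eq:cocycle}. Let $\bbK$ denote the compact operators on $\ell^2$.

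\begin{defn}
A \emph{model} for $\theta$ is a separable continuous field $\CA$ of $C^*$-algebras over $S$ with a continuous $G$-action, together with identifications $\CA_g=\bbK$ in which continuous sections are Borel. We require that $x:\CA_g\to\CA_{{}^xg}$ is $\Ad\,V(x,g)$ for a Borel family of unitaries with
\be\label{eq:V} V(x,{}^yg)\,V(y,g)=\theta_g(x,y)^{-1}\,V(xy,g)\ . \ee
\end{defn}

\begin{lemma}\label{lem:model}
Let $A$ be the algebra of $C_0$-sections of a model. Then $\theta$-systems on $S$ are equivalent to representations of $A\rtimes G$, and the equivalence preserves spectral measures on $S$.
\end{lemma}

\begin{proof}
Given a $\theta$-system, let $\phi\in A$ act on $\ell^2\otimes\CH$ as $\phi(g)=\int\phi\otimes dP$, and set
\be W_x=(1\otimes U_x)\,V(x,g)\ . \ee
The phases in~\eqref{eq:system} and~\eqref{eq:V} cancel. So $W$ is a Borel, hence continuous, unitary representation, and it is covariant.

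Conversely, a representation of $A$ disintegrates over $S$ into representations of the fibers $\bbK$. Using matrix units, it takes the above form on $\ell^2\otimes\CH$ and generates $B(\ell^2)\,\bar\otimes\,P(L^\infty)$. If $W$ is covariant, then $W_xV(x,g)^*$ conjugates $\phi({}^xg)$ to $\phi(g)$. This holds for $\phi\in A$ and hence for all bounded Borel sections $\phi$. Constant sections show that $W_xV(x,g)^*=1\otimes U_x$. Scalar sections give the first relation in~\eqref{eq:system}, and $W_xW_y=W_{xy}$ gives the second. Finally, the intertwiners are exactly the operators $1\otimes T$ with $T$ intertwining $P$ and $U$.
\end{proof}

Now let $G$ be a Lie group, and let the anomaly be given by a multiplicative gerbe, as in~\cite{source}.\footnote{For Lie groups, Borel and Segal--Mitchison cohomology with $U(1)$ coefficients agree~\cite{WW}, so this is no restriction on the class of $\omega$. For compact $G$ these classes form $H^4(BG,\bbZ)$.} We present the gerbe on the disjoint union $\pi:Y\to G$ of a countable open cover. It consists of Hermitian line bundles
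\be
\Hom(\delta_a,\delta_b)\ \text{ over }\ \pi(a)=\pi(b)\ ,\qquad
\Hom(\delta_a\otimes\delta_b,\delta_c)\ \text{ over }\ \pi(a)\pi(b)=\pi(c)\ ,
\ee
with continuous compositions and a continuous associator obeying the pentagon identity. Choose a Borel section $\sigma$ of $\pi$ and Borel unit vectors in $\Hom(\delta_{\sigma g}\otimes\delta_{\sigma h},\delta_{\sigma(gh)})$. The associator becomes a Borel cocycle $\omega$, which we normalize by rescaling the unit vectors. Evaluating at $\sigma(g)$ identifies the category $\hilb^k(G)$ of~\cite{source} with $\hilb^\omega(G)$.

\begin{prop}\label{prop:fell}
A multiplicative gerbe determines a model $\CA$ for~\eqref{eq:theta} over $G$. Consequently
\be \CZ(\hilb^\omega(G))\simeq\Rep(D)\ ,\qquad D=C_0(G,\CA)\rtimes G\ . \ee
\end{prop}

\begin{proof}
Let $\CG$ be the pullback of $G/\!/_{\Ad}G$ to $Y$, with arrows $(a',x,a)$ such that $\pi(a')={}^x\pi(a)$. Put
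\be \Sigma(a',x,a)=\Hom(\delta_b\otimes\delta_a,\ \delta_{a'}\otimes\delta_b)\ ,\qquad\pi(b)=x\ . \ee
Here we pass through any $\delta_c$ with $\pi(c)=x\pi(a)$. Each of $b$ and $c$ occurs once with each orientation, so the line is canonically independent of them. Since $b$ and $c$ can locally be chosen continuously, $\Sigma$ is a line bundle over $\CG$. The right side of~\eqref{eq:hexagon} defines a continuous product on $\Sigma$. The chosen unit vectors give unit vectors $e(x,g)\in\Sigma(\sigma({}^xg),x,\sigma g)$, and by~\eqref{eq:theta}
\be e(x,{}^yg)\,e(y,g)=\theta_g(x,y)^{-1}\,e(xy,g)\ . \ee
The product is thus associative by~\eqref{eq:cocycle}, and $\Sigma$ is a Fell line bundle.

Left Haar measure on $G$ and counting measure on the fibers of $\pi$ give a Haar system on $\CG$. The spaces $L^2(\CG^a,\Sigma)\otimes\ell^2$ form a continuous field over $Y$, on which $\Sigma$ acts by left multiplication. Their algebras of compact operators carry an untwisted action of $\CG$. The arrows over the identity of $G$ let this field descend to a field $\CA$ over $G$ with a continuous $G$-action. Choose a Borel orthonormal frame along $\sigma$, and let $V(x,g)$ be multiplication by $e(x,g)$. This is a model. Now apply Theorem~\ref{thm:center} and Lemma~\ref{lem:model}.
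\end{proof}

The passage from $\Sigma$ to $\CA$ is the standard one of~\cite{KMRW}. It makes $D$ Morita equivalent to the Fell bundle algebra $C^*(G/\!/_{\Ad}G,\Sigma_k)$ of~\cite{source}, up to the orientation convention for $k$. Direct integrals in $\CZ$ are taken as representations of $D$. Two objects are \emph{weakly equivalent} if they have the same kernel in $D$. For simple objects, this means that each lies in the closure of the other in the Fell topology.

\section{Simple Objects}\label{sec:simple}

\subsection{Objects on One Conjugacy Class}

Fix $g\in G$ and put $C=C_G(g)$. By~\eqref{eq:cocycle}, $\theta_g$ restricts to a multiplier on $C$. A \emph{$\theta_g$-representation} is a unitary Borel map $R$ on $C$ with $R(x)R(y)=\theta_g(x,y)R(xy)$. The bijection $G/C\to[g]$ is a Borel isomorphism. Choose a Borel map $s:[g]\to G$ with ${}^{s(h)}g=h$, and set
\be
\kappa(x,h)=s({}^xh)^{-1}x\,s(h)\in C\ ,\qquad
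b(x,h)=\frac{\theta_g(x,s(h))}{\theta_g(s({}^xh),\kappa(x,h))}\ .
\ee
Consider the central extension of the conjugation groupoid with product $[x,{}^yh][y,h]=\theta_h(x,y)[xy,h]$. There we have
\be [x,h]=b(x,h)\,[s({}^xh),g]\,[\kappa(x,h),g]\,[s(h),g]^{-1}\ . \ee
Multiplying two such expressions gives
\be\label{eq:b}
b(x,{}^yh)\,b(y,h)\,\theta_g\big(\kappa(x,{}^yh),\kappa(y,h)\big)=\theta_h(x,y)\,b(xy,h)\ .
\ee
So a $\theta_g$-representation $R$ defines an object $X(g,R)$ of $\CZ$. Its Hilbert space consists of the $L^2$ functions from $[g]$ to the space of $R$, for a quasi-invariant measure, and
\be
(U_x\xi)({}^xh)=j(x,h)^{1/2}\,b(x,h)\,R(\kappa(x,h))\,\xi(h)\ .
\ee
Here $j$ is the Radon--Nikodym factor that makes $U_x$ unitary.

\begin{prop}\label{prop:orbit}
The functor $R\mapsto X(g,R)$ is an equivalence from the $\theta_g$-representations of $C_G(g)$ to the objects of $\CZ$ carried by $[g]$.
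\end{prop}

\begin{proof}
Let $\lambda$ be a $\theta_g^{-1}$-representation of $C$ on $\ell^2$, for instance a multiple of the twisted regular one. Then $\Ad\,\lambda$ is a continuous action on $\bbK$, and is a model for $\theta_g$ over a point. By~\eqref{eq:b}, the bundle $G\times_C\bbK$, trivialized by $s$, is a model for $\theta$ over $G/C$ with $V=b^{-1}\lambda(\kappa)$. Let $A'$ be its algebra of sections. Lemma~\ref{lem:model} and the imprimitivity theorem (A2) give
\be
\{\theta_g\text{-representations}\}\simeq\Rep(\bbK\rtimes C)\simeq\Rep(A'\rtimes G)\simeq\{\theta\text{-systems on }G/C\}\ .
\ee
These send $R$ to $\lambda\otimes R$, then to $\Ind(\lambda\otimes R)$, and then to $X(g,R)$.
\end{proof}

Choosing one $g$ in each class, the labels $([g],R)$ with $R$ irreducible therefore always give pairwise non-isomorphic simple objects. We call the labels \emph{complete} if there are no other simple objects.

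\subsection{Criterion for Completeness}

\begin{theorem}\label{thm:sharp}
For a second countable locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item the labels are complete for every anomaly;
\item the labels are complete for $\omega=1$;
\item every conjugacy class of $G$ is locally closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3), and let $X$ be simple. For an invariant Borel set $E$, the projection $P(E)$ is an endomorphism of $X$, so it is $0$ or $1$. The spectral measure is thus ergodic, and it is quasi-invariant by~\eqref{eq:system}. By Glimm's theorem (A1) it is carried by one class. Proposition~\ref{prop:orbit} now gives (1), and (1) clearly implies (2).

If (3) fails, (A1) provides an ergodic quasi-invariant measure $\mu$ which vanishes on every class. Let $G$ act on $L^2(\mu)$ by conjugation, with the Radon--Nikodym factor. This is an object of the untwisted center. Its endomorphisms are the invariant functions in $L^\infty(\mu)$, so it is simple, and it is carried by no class.
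\end{proof}

\subsection{Algebraic Groups}

Complete labels do not by themselves make the decomposition into anyons unique. For that, the projective representations of all centralizers must be of type~I. Dixmier's theorem does not apply directly, because the central extension defined by $\theta_g$ need not be algebraic. We therefore use a class of groups that is stable under such extensions.

\begin{defn}
A finite-dimensional real representation of a Lie group $H$ is \emph{cocompactly triangular} if some closed connected subgroup $B$, with $H/B$ compact, preserves a full flag in it. The group $H$ is of \emph{Iwasawa type} if its adjoint representation is cocompactly triangular.
\end{defn}

For fixed $B$, preserving a full flag means that all composition factors are one-dimensional. This property passes to subrepresentations, quotients, duals, tensor products and extensions.

\begin{theorem}\label{thm:algebraic}
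Let $G$ be a Lie group with a cocompactly triangular representation that has finite kernel. For every multiplicative gerbe on $G$, the labels are complete and $D$ is of type~I. Every object of $\CZ$ decomposes as
\be
X\cong\int^\oplus X(g,R)^{\oplus n([g],R)}\,d\nu([g],R)\ ,\qquad n\in\{1,2,\dots,\infty\}\ .
\ee
The measure class of $\nu$ on the spectrum of $D$ is unique, and $n$ is unique almost everywhere.
\end{theorem}

By (A5), the hypothesis holds for every real linear algebraic group, connected or not, for its open subgroups, and for their finite covers. These include all compact Lie groups, all groups allowed in~\cite{source}, complex algebraic groups, connected semisimple groups with finite center, simply connected nilpotent groups, and the Poincar\'e groups.

\begin{proof}
Let $\rho:G\to GL(V)$ be the representation. The conjugation action on $W=\End(V)$ is cocompactly triangular and contains the adjoint representation. By Lemma~\ref{lem:orbits}, the orbit of $\rho(g)$ is locally closed, and its stabilizer $H$ is cocompactly triangular on $W$.

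The preimage of this orbit in $G$ is locally closed and consists of finitely many conjugacy classes. By Baire's theorem one of them is open in it. Removing that class and repeating, we see that all of them are locally closed. So the labels are complete by Theorem~\ref{thm:sharp}.

The centralizer $C_G(g)$ has finite index in $H$, and its Lie algebra is a subrepresentation of $W$. It is therefore of Iwasawa type. By Proposition~\ref{prop:typeI}, all its projective factor representations are of type~I.

Consider now a factor representation of $D$. Invariant Borel sets give central projections, so its spectral measure is ergodic and is carried by one class $[g]$. By Proposition~\ref{prop:orbit}, its commutant is that of a factor $\theta_g$-representation, hence of type~I. Thus the separable algebra $D$ is of type~I. The decomposition and its uniqueness are then Theorem~8.6.6 of~\cite{DixBook}.
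\end{proof}

\subsection{General Lie Groups}

A connected Lie group can have conjugacy classes that are not locally closed. The Effros--Hahn theorem cannot be applied to $D$ directly either, since $G$ need not be amenable. We apply it to two amenable quotients instead.

\begin{lemma}\label{lem:EH}
Let $H$ act on a space $S$ and, compatibly, on a separable $C_0(S)$-algebra $A$. Suppose that $H$ has a closed normal subgroup $N$ such that $H/N$ is amenable and the $N$-orbits in $S$ are locally closed. Then every primitive ideal $I$ of $A\rtimes H$ is the kernel of $\Ind_{H_y}^H\rho$, for some $y\in S$ and some irreducible representation $\rho$ of $A(y)\rtimes H_y$.
\end{lemma}

\begin{proof}
By (A3), $I=\ker\Ind_L^H\sigma$. Here $L$ is the stabilizer of a primitive ideal $Q$ of $A\rtimes N$, the representation $\sigma$ is homogeneous, and its restriction to $A\rtimes N$ is homogeneous with kernel $Q$.

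The closed support in $S$ of a spectral measure depends only on the kernel of the representation. An irreducible representation with kernel $Q$ is $N$-ergodic, so by (A1) it is carried by one $N$-orbit $O$. Hence $\sigma$ has support $\overline O$.

Let $M$ be the stabilizer of $\overline O$ in $H$. It is a closed subgroup containing $L$. It permutes the $N$-orbits in $\overline O$, and $O$ is the only dense one because it is open in $\overline O$. So $M$ preserves $O$. Also $H_y\subset M$ for $y\in O$, since $H_y$ preserves $Ny=O$.

The stabilizer of $Q$ in $M$ is still $L$. By the first part of (A3), applied to $M$, the ideal $J=\ker\Ind_L^M\sigma$ is primitive. Its support is $\overline O$. Let $\pi$ be an irreducible representation with kernel $J$. The spectral projection of $O$ commutes with $\pi$, and it is nonzero because $O$ is open in the support. So $\pi$ is carried by $O$. By (A2), $\pi=\Ind_{H_y}^M\rho$ with $\rho$ irreducible. Induction in stages gives
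\be I=\ker\Ind_M^H\Ind_L^M\sigma=\ker\Ind_M^H\pi=\ker\Ind_{H_y}^H\rho\ . \ee
\end{proof}

\begin{theorem}\label{thm:EH}
Let $G$ be a Lie group whose component group $G/G^0$ is amenable. For every multiplicative gerbe on $G$, every simple object of $\CZ$ is weakly equivalent to a simple object $X(g,R)$.
\end{theorem}

\begin{proof}
Let $I$ be the kernel in $D=A\rtimes G$ of a simple object, where $A=C_0(G,\CA)$.

First we use the equivariant map $\Ad:G\to S=\End(\mathfrak g)$, which makes $A$ a $C_0(S)$-algebra. Let $N$ be the closure of $[G^0,G^0]$. Then $G/N$ is amenable. By (A5), $\Ad[G^0,G^0]$ is the identity component of a real algebraic group. It is thus closed and equals $\Ad N$, and its orbits in $S$ are locally closed. Lemma~\ref{lem:EH} gives
\be I=\ker\Ind_{G_y}^G\rho\ , \ee
where $\rho$ is an irreducible representation of $A(y)\rtimes G_y$. The fiber $A(y)$ is the algebra of sections of $\CA$ over the nonempty closed set $F=\Ad^{-1}(y)$.

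Next we use the action of $G_y$ on $F$. Write $F=g_0Z$, where $Z=\ker\Ad$ is the centralizer of $G^0$. For $x\in G_y\cap G^0$, the element
\be\label{eq:c} c(x)=g_0^{-1}xg_0x^{-1} \ee
lies in $Z\cap G^0$, the center of $G^0$. Consequently $c(xx')=c(x)c(x')$, and $x$ acts on $F$ by $g_0z\mapsto g_0c(x)z$. So the closed commutator subgroup $N'$ of $G_y\cap G^0$ acts trivially on $F$. It is normal in $G_y$. The quotient $G_y/N'$ is amenable, since it has an abelian normal subgroup whose quotient is a subgroup of $G/G^0$.

Apply Lemma~\ref{lem:EH} again, to $(G_y,F,N')$. We obtain $g\in F$ and an irreducible representation $\rho'$ of $\CA_g\rtimes C_G(g)$ with $\ker\rho=\ker\Ind_{C_G(g)}^{G_y}\rho'$. Therefore
\be I=\ker\Ind_{C_G(g)}^G\rho'\ . \ee
By (A2) this induced representation is irreducible and carried by $[g]$. By Proposition~\ref{prop:orbit} it is some $X(g,R)$.
\end{proof}

\section{Physical Examples}\label{sec:examples}

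\subsection{$SL(2,\bbR)$}

This is the simplest non-amenable connected symmetry, and Theorem~\ref{thm:algebraic} applies to it with any anomaly. The centralizer of an elliptic element is $SO(2)$, and that of a hyperbolic or parabolic element is $\bbZ_2\times\bbR$. These abelian groups have no nontrivial alternating bicharacters, so every multiplier on them is a coboundary. The anyons over such a class form a torsor over $\bbZ$ or over $\bbZ_2\times\bbR$, respectively. Over $g=\pm1$, they are the irreducible representations of the universal cover on which $\pi_1(SL(2,\bbR))$ acts by the character determined by $\theta_g$. There are no further anyons. The case $\omega=1$ is treated in~\cite{KM}.

\subsection{Mautner Group}\label{sec:mautner}

Let $G=\bbC^2\rtimes\bbR$, where $t$ acts by $r_t={\rm diag}(e^{it},e^{i\alpha t})$ with $\alpha$ irrational. This group is connected and solvable, hence amenable. Conjugation reads
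\be {}^{(w,s)}(v,t)=(r_sv+(1-r_t)w,\ t)\ . \ee
For $t\ne0$ the class is closed: it is $\bbC^2$, or the product of $\bbC$ with a circle or a point. For $t=0$ and $v_1v_2\neq0$, it is a dense line in a torus $T^2$.

\paragraph{Without anomaly.} The space $L^2(T^2)$ with Lebesgue measure is a simple object carried by no class. Thus amenability does not imply completeness, and weak equivalence is necessary in Theorem~\ref{thm:EH}.\footnote{The last proposition of Appendix~E of~\cite{source} asserts completeness for all amenable groups. The Effros--Hahn theorem quoted there concerns primitive ideals, and the assertion holds only in that form. The groups in the main result of~\cite{source} are not affected, by Theorem~\ref{thm:algebraic}.}

\paragraph{With anomaly.} Put $\Omega(v,w)={\rm Im}\langle v,w\rangle$ and
\be
\omega\big((v_1,t_1),(v_2,t_2),(v_3,t_3)\big)=\exp\big(i\,t_1\,\Omega(v_2,r_{t_2}v_3)\big)\ ,
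\ee
where now $v_j\in\bbC^2$. The exponent is the cup product of the homomorphism $t$ with a 2-cocycle, so $\omega$ is a continuous 3-cocycle. We claim that for this anomaly the labels are complete.

A simple object is carried by one of the invariant sets $\{t\neq0\}$, $\{e\}$ and $\{t=0,\,v\ne0\}$. On the first two the classes are closed, so the object has a label by the proof of Theorem~\ref{thm:sharp}. On the third,~\eqref{eq:theta} gives
\be \theta_{(v,0)}\big((w,t),(w',s)\big)=\exp\big(2it\,\Omega(r_sv,w')\big)\ . \ee
Hence $U_w=U_{(w,0)}$ and $T_t=U_{(0,t)}$ are unitary representations of $\bbC^2$ and $\bbR$, with
\be T_t^*\,U_{r_tw}\,T_t=U_w\,e^{-2it\Omega(v,w)}\ . \ee
The $U_w$ commute with $P$. So there is a joint spectral measure in variables $(v,p)$ with $U_w=e^{i\Omega(p,w)}$, and $T_t$ moves it by the flow
\be (v,p)\mapsto\big(r_tv,\ r_t(p-2tv)\big)\ . \ee
Along this flow ${\rm Re}\langle p,v\rangle/|v|^2$ decreases by $2t$, so the orbits are closed. Flow-invariant Borel sets give endomorphisms of the object. By (A1), a simple object is carried by one orbit of the flow, and hence by one conjugacy class.

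The anomaly thus removes all unlabeled anyons, although $H^4(BG,\bbZ)=0$ for this contractible group. In particular, condition (2) of Theorem~\ref{thm:sharp} cannot be replaced by completeness for an arbitrary fixed anomaly.

\subsection{$U(1)^2\rtimes SL(2,\bbZ)$}

Let $\Gamma=SL(2,\bbZ)$, $G=T^2\rtimes\Gamma$ and $\omega=1$. The object $X=L^2(T^2)$ is simple, because $\Gamma$ acts ergodically. Suppose that it is weakly equivalent to $X(g,R)$. Comparing supports, the orbit $\Gamma g$ is dense in $T^2$, so $g$ has infinite order. Each $\gamma$ fixing $g$ then has $\det(\gamma-1)=0$ and is unipotent. It follows that the stabilizer $\Gamma_g$ is abelian.

The restriction of $X(g,R)$ to $\Gamma$ is induced from $\Gamma_g$, so it is weakly contained in the regular representation. The same must then hold for the restriction of $X$. But $X$ has a $\Gamma$-invariant vector and $\Gamma$ is not amenable, a contradiction. So Theorem~\ref{thm:EH} fails without the condition on the component group.

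\section{Conclusion and Outlook}\label{sec:outlook}

In this work, we computed the center of $\hilb^\omega(G)$ as a braided category and found the range of validity of the labels $([g],R)$. They classify the anyons of every real algebraic symmetry with any anomaly. They also reach every anyon of a connected Lie group symmetry, up to weak equivalence. We have not addressed modularity or the extended TQFT, which are among the questions of~\cite{source}. Two further problems arise from our results. Theorem~\ref{thm:EH} maps the labels onto the primitive ideals of $D$, but does not describe the fibers of this map.
\begin{question}
When the classes of $g$ and $g'$ are not locally closed, which pairs $X(g,R)$ and $X(g',R')$ are weakly equivalent?
\end{question}
Section~\ref{sec:mautner} shows that completeness can depend on the anomaly.
\begin{question}
For which pairs $(G,\omega)$ are the labels complete?
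\end{question}

\appendix

\section{Quoted Results}\label{app:quoted}

\paragraph{(A1) Glimm's theorem~\cite{Glimm}.} For a continuous action of $H$ on $S$, the following are equivalent: all orbits are locally closed; the orbit space is countably separated; every ergodic quasi-invariant measure is carried by one orbit; every map $H/H_y\to Hy$ is a homeomorphism.

\paragraph{(A2) Imprimitivity~\cite{Takesaki,Green,Williams}.} Let $A$ be a separable $C_0(S)$-algebra with a compatible $H$-action, and let $A(y)$ be its fiber at $y$. Induction is an equivalence from the representations of $A(y)\rtimes H_y$ to the representations of $A\rtimes H$ whose spectral measure is carried by $Hy$. The orbit need not be locally closed, since only the Borel isomorphism $H/H_y\to Hy$ is used. Induction can be performed in stages, and the kernel of an induced representation depends only on the kernel of the inducing one.

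\paragraph{(A3) Effros--Hahn theorem~\cite{Sauvageot,GR}.} A representation is \emph{homogeneous} if all its nonzero subrepresentations have the same kernel. Let $H$ act on a separable $C^*$-algebra $A$, and let $N$ be a closed normal subgroup. Let $Q$ be a primitive ideal of $A\rtimes N$ with stabilizer $L$. Suppose that $\sigma$ is a homogeneous representation of $A\rtimes L$ whose restriction to $A\rtimes N$ is homogeneous with kernel $Q$. Then $\ker\Ind_L^H\sigma$ is primitive. If $H/N$ is amenable, every primitive ideal of $A\rtimes H$ is of this form.

For $N$ trivial this is the form stated in Section~7 of~\cite{EchSurvey}. In general, $A\rtimes H$ is the crossed product of $A\rtimes N$ by a twisted action of $(H,N)$~\cite{Green}. That action is Morita equivalent, compatibly with induction, to an ordinary action of $H/N$~\cite{Ech94,EchSurvey}.

\paragraph{(A4) Type I criteria~\cite{Mackey,HC}.} Let $\sigma$ be a multiplier on $H$ and $N$ a closed normal subgroup. Suppose that the $\sigma$-representations of $N$ are of type~I, and that the $H$-orbits in the $\sigma$-dual of $N$ are countably separated. If all projective representations of all the groups $H_\chi/N$, for $\chi$ in the $\sigma$-dual, are of type~I, then so are all $\sigma$-representations of $H$ (Mackey). Every connected semisimple Lie group is of type~I (Harish-Chandra).

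\paragraph{(A5) Lie groups.} We use the following standard facts, for which see~\cite{Borel,OV,Montgomery}.
\begin{itemize}
\item The derived algebra of a linear Lie algebra is algebraic, and equals the derived algebra of its algebraic hull (Chevalley).
\item A real linear algebraic group has finitely many components. The orbits of its open subgroups in a rational representation are semi-algebraic and locally closed. Its defining representation is cocompactly triangular: take $B$ to be the product of the unipotent radical with the factor $AN$ in the Iwasawa decomposition of a Levi subgroup. Compact linear groups are algebraic.
\item A connected Lie group of real triangular matrices is closed and simply connected, and has no nontrivial compact subgroup.
\item If $H$ is a connected Lie group and $B$ is a closed connected subgroup with $H/B$ compact, then $H=KB$ for a compact subgroup $K$ (Montgomery).
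\end{itemize}

\section{Projective Representations of Centralizers}\label{app:typeI}

\begin{lemma}\label{lem:orbits}
Let $\rho:H\to GL(W)$ be cocompactly triangular and $v\in W$. Then $Hv$ is locally closed, and the restriction of $\rho$ to $H_v$ is cocompactly triangular.
\end{lemma}

\begin{proof}
The group $H$ has finitely many components. An orbit that is a finite union of locally closed sets is locally closed, by homogeneity. So we may assume that $H$ is connected, and write $H=KB$ by (A5). Let $L$ and $\bar B$ be the identity components of the Zariski closures of $\rho(H)$ and $\rho(B)$. The group $\bar B$ is triangular, so $\rho(K)\cap\bar B=1$.

We first show that $\rho(H)$ is the kernel of a continuous homomorphism $p:L\to\bbR^n$. The group $\rho(H)=\rho(K)\rho(B)$ is closed, and it contains $[L,L]$ by (A5). Hence $\rho(H)\bar B=\rho(K)\bar B$ is a subgroup of $L$. It is semi-algebraic and Zariski dense, so it has full dimension and equals $L$. Moreover $\rho(H)\cap\bar B=\rho(B)$. Thus $L/\rho(H)\cong\bar B/\rho(B)$ is abelian and simply connected, which gives $p$.

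The stabilizer $L_v$ is an open subgroup of a real algebraic group. It has finitely many components, so $p(L_v)$ is a linear subspace. Then $\rho(H)L_v=p^{-1}(p(L_v))$ is closed in $L$. Therefore $Hv$ is closed in the locally closed orbit $Lv\cong L/L_v$.

Choose a closed connected cocompact triangular subgroup $B_1\subset L_v$, and put $B_2=B_1\cap\ker p$. It is connected, because $B_1/B_2$ is a vector group. The vector space $p(L_v)/p(B_1)$ is compact, hence zero. It follows that $L_v=(L_v\cap\ker p)B_1$, so $B_2$ is cocompact in $L_v\cap\ker p=\rho(H_v)$.

Finally, $\ker\rho=(K\cap\ker\rho)(B\cap\ker\rho)$, since $\rho(K)\cap\rho(B)=1$. The second factor is connected because $\rho(B)$ is simply connected. So $\ker\rho$ has finitely many components, and the same holds for $\rho^{-1}(B_2)$. The identity component of $\rho^{-1}(B_2)$ is closed, cocompact in $H_v$, and preserves a full flag.
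\end{proof}

\begin{prop}\label{prop:typeI}
Let $H$ be a Lie group of Iwasawa type and $\sigma$ a Borel multiplier on $H$. Then every $\sigma$-representation of $H$ is of type~I.
\end{prop}

\begin{proof}
We use induction on $\dim H$, for all multipliers at once. Quotients of $H$ are of Iwasawa type, as one sees by taking the closure of the image of $B$. Since $H/H^0$ is finite, (A4) with $N=H^0$ reduces the claim to connected $H$. Let $E$ be the central extension of $H$ by $U(1)$ defined by $\sigma$. It is a Lie group.

If $H$ is semisimple, the extension of Lie algebras splits. A $\sigma$-representation then generates the same von Neumann algebra as a unitary representation of the universal cover of $H$, and (A4) applies.

Otherwise choose a closed connected abelian normal subgroup $N$ of minimal positive dimension, and let $\tilde N$ be its preimage in $E$. The maximal compact subgroup of $N$ is normal in $H$, so $N$ is a torus or a vector group. In the second case, the commutator in $\tilde N$ is $e^{i\beta}$ for an $H$-invariant alternating form $\beta$. By minimality, $\beta$ is non-degenerate or zero. We check the hypotheses of (A4) in each of the three cases.
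\begin{enumerate}
\item If $N$ is a torus, then $\tilde N$ is compact. The $\sigma$-dual is discrete, so the connected group $H$ fixes each of its points.
\item If $\beta$ is non-degenerate, then $N$ is of type~I and its $\sigma$-dual is one point, by the Stone--von Neumann theorem.
\item If $\beta=0$, then $\tilde N\cong U(1)\times N$ is abelian. The $\sigma$-dual is an affine hyperplane in $\tilde{\mathfrak n}^*$, on which $H$ acts by the coadjoint action. The representation $\tilde{\mathfrak n}$ is an extension of $\mathfrak n\subset\mathfrak h$ by a trivial line. So $\mathfrak h\oplus\tilde{\mathfrak n}^*$ is cocompactly triangular. By Lemma~\ref{lem:orbits}, the orbits in the $\sigma$-dual are locally closed, hence countably separated, and the stabilizers are of Iwasawa type.
\end{enumerate}
In every case $H_\chi/N$ is of Iwasawa type and has smaller dimension than $H$. The inductive hypothesis and (A4) finish the proof.
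\end{proof}

\end{document}
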